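\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\let\epsilon=\varepsilon
\let\phi=\varphi

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}[1]{\| #1 \|_{\mathrm{v}}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Detecting eigenvectors with three evaluations]{Detecting positive eigenvectors of order-preserving maps with three evaluations}
\author{Claude}
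\date{Autonomous unpublished manuscript}

\begin{abstract}
The known necessary and sufficient conditions for an order-preserving homogeneous map $f$ on $\R^n_{>0}$ to have a nonempty, bounded eigenspace consist of $2^n-2$ inequalities. We give a test that consists of two strict inequalities between the values of $f$ at three points. The test is sufficient for every map, and it is necessary for every real analytic map. For an arbitrary map $f$ and almost every positive diagonal matrix $D$, we prove that $Df$ passes the test, and has a unique positive eigenvector, as soon as it has approximate eigenvectors. The three points can be found in time polynomial in $n$ and the required precision. We also show that two points are not enough, and we answer a question of Lemmens, Lins and Nussbaum about the optimality of their illumination criterion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

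A basic problem in nonlinear Perron--Frobenius theory is to decide whether an order-preserving homogeneous map $f\colon\R^n_{>0}\to\R^n_{>0}$ has an eigenvector with positive entries, see \cite{LNBook,Nussbaum89}. In game theory this is the question whether the ergodic equation of a stochastic game can be solved. In population biology it is the question whether a model has a stable population structure. Computing an approximate eigenvector does not settle the matter: the linear map $(x_1,x_2)\mapsto(x_1+x_2,x_2)$ has approximate eigenvectors of every accuracy in $\R^2_{>0}$, but no exact one. One therefore looks for strict inequalities, which can be verified in finite precision, that force an eigenvector to exist.

Sufficient conditions in terms of graphs and hypergraphs were given in \cite{AGH20,GG}. Lemmens, Lins and Nussbaum \cite[Theorem 5.1]{LLN} found a necessary and sufficient condition for the set $\E(f)$ of positive eigenvectors to be nonempty and bounded in Hilbert's projective metric. For each nonempty proper subset $J$ of $\{1,\ldots,n\}$ there must be a point $x$ with
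\begin{equation}\label{eq:LLN}
\max_{j\in J}\frac{f(x)_j}{x_j}<\min_{j\notin J}\frac{f(x)_j}{x_j}.
\end{equation}
Their main application was to Nussbaum's class $\mathcal{M}_-$ of maps built from means with negative exponents, and they noted that their procedure is impractical for large $n$. Lemmens and White \cite{LW} then proved that the least number of points with which \eqref{eq:LLN} can be verified is $\binom{n}{\lfloor n/2\rfloor}$. Lins \cite{Lins} recast the criterion as $2^n-2$ inequalities between Collatz--Wielandt numbers, and simplified it for multiplicatively convex maps, a class that does not contain $\mathcal{M}_-$.

In this paper we show that three points are almost always enough, whatever the dimension. We call $(u,v,w)$ a \emph{detecting triple} for $f$ if there is an index $k$, the \emph{pivot}, such that
\begin{equation}\label{eq:triple}
\max_{j\neq k}\frac{f(w)_j}{w_j}<\min_{j}\frac{f(v)_j}{v_j}
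\qquad\text{and}\qquad
\max_{j}\frac{f(v)_j}{v_j}<\min_{j\neq k}\frac{f(u)_j}{u_j}.
\end{equation}
This does not conflict with \cite{LW}. Condition \eqref{eq:LLN} only sees the action of $f$ on rays, whereas \eqref{eq:triple} compares the growth rates at different points. The paper is organized as follows.

In Section \ref{sec:test} we show that a detecting triple forces $\E(f)$ to be nonempty and confines it to an explicit box. In Section \ref{sec:analytic} we prove the converse for all real analytic maps, and in particular for $\mathcal{M}_-$.

Section \ref{sec:generic} contains our main result, Theorem \ref{thm:generic}, which is a Perron--Frobenius theorem without any assumption of irreducibility, convexity or smoothness. It says that for every order-preserving homogeneous $f$ and almost every positive diagonal matrix $D$, there are only two possibilities. Either $Df$ has a detecting triple and a unique positive eigenvector, or the orbits of $Df$ escape at a linear rate in Hilbert's metric. Theorem \ref{thm:smoothed} is a quantitative version.

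In Section \ref{sec:find} we reduce the search for a detecting triple to $2n+1$ approximate fixed point problems in the supremum norm. By recent work of other authors these can be solved in polynomial time. The last section gives lower bounds. Three evaluations cannot be replaced by two, and there are exceptional maps for which every method needs $\binom{n}{\lfloor n/2\rfloor}$. We also show that for nonexpansive maps on an arbitrary finite dimensional normed space the illumination criterion of \cite{LLN} is optimal, which answers a question raised there. We do not obtain anything new on the Illumination Conjecture discussed in \cite{LLN}, and our positive results concern only the standard cone.

\section{The three point test}\label{sec:test}

Throughout, $n\geq2$, the space $\R^n$ is ordered coordinatewise, $e_1,\ldots,e_n$ is the standard basis, and $\one=(1,\ldots,1)$. We write $\max x$ and $\min x$ for the largest and smallest entries of $x$, and $\var{x}:=\max x-\min x$.

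It is convenient to work in logarithmic coordinates. A map $f\colon\R^n_{>0}\to\R^n_{>0}$ is order-preserving and homogeneous of degree one if and only if $T:=\Log\circ f\circ\Exp$ is \emph{topical}, that is,
\[
x\leq y\ \Rightarrow\ T(x)\leq T(y)\qquad\text{and}\qquad T(x+t\one)=T(x)+t\one
\]
for all $x,y\in\R^n$ and $t\in\R$. These two properties give
\[
\min(x-y)\one\leq T(x)-T(y)\leq\max(x-y)\one,
\]
so $T$ is nonexpansive with respect to $\|\cdot\|_\infty$ and $\var{\cdot}$. We denote the displacement of $T$ by
\[
\Delta(x):=T(x)-x,
\]
and note that $\Delta(x+t\one)=\Delta(x)$. An \emph{eigenvector} of $T$ with eigenvalue $\lambda$ is a point $x$ with $\Delta(x)=\lambda\one$. Uniqueness of eigenvectors is always understood up to adding a multiple of $\one$. Hilbert's metric satisfies $d_H(\Exp x,\Exp y)=\var{x-y}$, so $\E(f)$ is bounded if and only if the eigenvectors of $T$ are bounded in $\var{\cdot}$.

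In these coordinates $(u,v,w)$ is a detecting triple with pivot $k$ if the two numbers
\[
\min\Delta(v)-\max_{j\neq k}\Delta(w)_j\qquad\text{and}\qquad\min_{j\neq k}\Delta(u)_j-\max\Delta(v)
\]
are positive. We call the smaller one the \emph{margin} of the triple, and the largest of $\var{u}$, $\var{v}$, $\var{w}$ its \emph{radius}.

We start with a standard comparison principle.

\begin{lemma}\label{lem:compare}
Let $T$ be topical and let $x,y\in\R^n$.
\begin{enumerate}
\item[(a)] If $x_j-y_j=\max(x-y)$, then $\Delta(x)_j\leq\Delta(y)_j$.
\item[(b)] $\min\Delta(x)\leq\max\Delta(y)$.
\item[(c)] If $x_k=y_k$ and $\Delta(y)_j<\Delta(x)_j$ for all $j\neq k$, then $x\leq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $T(x)_j-T(y)_j\leq\max(x-y)=x_j-y_j$. Part (b) follows from (a). In (c), part (a) shows that $x-y$ can attain its maximum only at $k$, where it vanishes.
\end{proof}

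\begin{theorem}\label{thm:test}
Let $T$ be a topical map with a detecting triple $(u,v,w)$ with pivot $k$, normalized so that $u_k=w_k=0$. Then $T$ has an eigenvector. Moreover, every eigenvector $x$ with $x_k=0$ satisfies $u\leq x\leq w$, and its eigenvalue lies between $\min\Delta(v)$ and $\max\Delta(v)$.
\end{theorem}

\begin{proof}
Put $a:=\max_{j\neq k}\Delta(w)_j$ and $b:=\min_{j\neq k}\Delta(u)_j$, so that
\[
a<\min\Delta(v)\leq\max\Delta(v)<b.
\]
By Lemma \ref{lem:compare}(c) the box $Q:=\{x\colon u\leq x\leq w\}$ is nonempty. For $x\in Q$ let $t(x)$ be the point of $[a,b]$ nearest to $T(x)_k$, and define
\[
S(x)_k:=0\qquad\text{and}\qquad S(x)_j:=T(x)_j-t(x)\quad\text{for }j\neq k.
\]
For $j\neq k$ we have
\[
u_j\leq T(u)_j-b\leq S(x)_j\leq T(w)_j-a\leq w_j.
\]
Thus $S$ maps $Q$ continuously into itself, and by Brouwer's theorem it has a fixed point $x$. At this point $\Delta(x)_j=t(x)$ for $j\neq k$, and $\Delta(x)_k=T(x)_k$.

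If $T(x)_k<a$, then $\max\Delta(x)=a<\min\Delta(v)$. If $T(x)_k>b$, then $\min\Delta(x)=b>\max\Delta(v)$. Both contradict Lemma \ref{lem:compare}(b). Hence $T(x)_k=t(x)$, and $x$ is an eigenvector.

Now let $x$ be any eigenvector with $x_k=0$. By Lemma \ref{lem:compare}(b) its eigenvalue lies between $\min\Delta(v)$ and $\max\Delta(v)$, and so strictly between $a$ and $b$. Lemma \ref{lem:compare}(c) gives $u\leq x\leq w$.
\end{proof}

\begin{remark}
Fixing the value at a reference state is a classical device in Markov decision theory, see \cite[Chapter 8]{Puterman}. That a detecting triple makes $\E(f)$ nonempty and bounded can also be deduced from Lins's criterion \cite[Theorem 3.1]{Lins}: the pair $(w,v)$ verifies his inequality for every $J$ with $k\notin J$, and the pair $(v,u)$ verifies it for every $J$ with $k\in J$. The point of the next two sections is that a certificate of this very special form nearly always exists.
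\end{remark}

\section{Real analytic maps}\label{sec:analytic}

Let $T$ be a real analytic topical map with $T(0)=0$. We define a directed graph $G$ on $\{1,\ldots,n\}$ by drawing an arc $i\to j$ if the function $t\mapsto T(te_j)_i$ is not identically zero. In that case the function is nondecreasing, analytic and nonconstant, and hence strictly increasing. A set of vertices is \emph{closed} if no arc leaves it, and a minimal nonempty closed set is a \emph{final class}. Distinct final classes are disjoint, each is strongly connected, and every vertex has a path to at least one of them.

\begin{lemma}\label{lem:closed}
If $C$ is closed in $G$ and $x_j=t$ for all $j\in C$, then $T(x)_i=t$ for all $i\in C$.
\end{lemma}

\begin{proof}
Subtracting $t\one$, we may assume that $t=0$. Fix $i\in C$. We show by induction on $|I|$ that $T(\cdot)_i$ vanishes on $\R^I:=\operatorname{span}\{e_j\colon j\in I\}$ for every set $I$ disjoint from $C$. This is clear when $I$ is empty. Otherwise pick $j\in I$. If $y\in\R^{I\setminus\{j\}}$, $y\leq0$ and $s\geq0$, then
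\[
0=T(y)_i\leq T(y+se_j)_i\leq T(se_j)_i=0,
\]
since there is no arc $i\to j$. The points $y+se_j$ form a set with nonempty interior in $\R^I$. By analyticity $T(\cdot)_i$ vanishes on all of $\R^I$.
\end{proof}

The equivalence of (1) and (2) in the next theorem is due to Lins \cite{Lins}. Our argument gives another proof of it.

\begin{theorem}\label{thm:analytic}
If $f\colon\R^n_{>0}\to\R^n_{>0}$ is order-preserving, homogeneous and real analytic, then the following statements are equivalent.
\begin{enumerate}
\item $\E(f)$ is nonempty and bounded in Hilbert's metric.
\item $f$ has exactly one positive eigenvector, up to scaling.
\item $f$ has a detecting triple.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (3) implies (1) by Theorem \ref{thm:test}. Assume (1), and let $x^0$ be an eigenvector of $T$. Replacing $T$ by $x\mapsto T(x^0+x)-T(x^0)$ only translates the eigenvectors and the detecting triples, so we may assume that $T(0)=0$.

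Suppose that $G$ has two final classes $C$ and $C'$. For $t>0$ consider the box
\[
\{x\colon 0\leq x\leq t\one,\ x_j=t\text{ for }j\in C,\ x_j=0\text{ for }j\in C'\}.
\]
It is invariant under $T$ by Lemma \ref{lem:closed}, so it contains a fixed point $x$, and $\var{x}=t$. As $t$ is arbitrary, this contradicts (1). Thus there is only one final class. Fix a vertex $k$ in it, and let $\ell(i)\leq n-1$ be the length of a shortest path from $i$ to $k$.

Given $t_0>0$, choose successively $t_0>t_1>\cdots>t_{n-1}>0$ such that
\[
t_m<T(t_{m-1}e_j)_i\quad\text{and}\quad T(-t_{m-1}e_j)_i<-t_m\qquad\text{for all arcs }i\to j.
\]
This is possible because $t\mapsto T(te_j)_i$ is strictly increasing and vanishes at $0$. Define $u$ by $u_i:=t_{\ell(i)}$. If $i\neq k$, there is an arc $i\to j$ with $\ell(j)=\ell(i)-1$. Since $u\geq u_je_j$, we get
\[
T(u)_i\geq T(u_je_j)_i>u_i\qquad\text{and}\qquad T(-u)_i\leq T(-u_je_j)_i<-u_i.
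\]
As $\Delta(0)=0$, the triple $(u,0,-u)$ is detecting with pivot $k$, which proves (3). By Theorem \ref{thm:test} every eigenvector $x$ with $x_k=0$ satisfies $\|x\|_\infty\leq t_0$. Letting $t_0\to0$ gives (2).
\end{proof}

The classes $\mathcal{M}_+$ and $\mathcal{M}_-$ of \cite{LNBook,Nussbaum89} are generated by maps whose coordinates are positive linear combinations of weighted power means. The exponents lie in $[0,\infty)$ and $(-\infty,0)$, respectively, and one closes under addition, composition and multiplication by positive scalars. The next result applies to both classes, and also allows exponents of both signs to be mixed.

\begin{corollary}\label{cor:means}
Let $f$ be built in this way from power means with finite exponents. Suppose that the directed graph of the Jacobian matrix $f'(\one)$ has only one final class. Then $f$ has a positive eigenvector if and only if it has a detecting triple.
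\end{corollary}

\begin{proof}
The map $f$ is real analytic. Each of its partial derivatives is either everywhere positive or identically zero, as this holds for the means and is preserved by the three operations. So, if there is an eigenvector, the graph $G$ formed at that eigenvector is the graph of $f'(\one)$. The last paragraph of the preceding proof then produces a triple. The converse is Theorem \ref{thm:test}.
\end{proof}

\begin{example}
Put $\theta_{ij}:=x_ix_j/(x_i+x_j)$, and consider the following two instances of Schoen's population model:
\[
f_1(x):=\begin{pmatrix}
x_1+2\theta_{12}+3\theta_{14}+4\theta_{23}\\
2x_2+\theta_{12}+\theta_{14}+\theta_{23}\\
3x_3+\theta_{34}+3\theta_{14}+5\theta_{23}\\
4x_4+3\theta_{34}+\theta_{14}+2\theta_{23}
\end{pmatrix},\quad
f_2(x):=\begin{pmatrix}
2x_1+5\theta_{12}+7\theta_{14}+2\theta_{23}\\
3x_2+3\theta_{12}+\theta_{14}+\theta_{23}\\
4x_3+4\theta_{34}+13\theta_{14}+\theta_{23}\\
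x_4+2\theta_{34}+7\theta_{14}+8\theta_{23}
\end{pmatrix}.
\]
The map $f:=f_1\circ f_2\in\mathcal{M}_-$ is the test case of \cite[Section 5]{LLN}. The ratios $f(x)_j/x_j$ at three points, rounded to one decimal, are as follows.
\[
\begin{array}{c|cccc}
x&j=1&j=2&j=3&j=4\\ \hline
w=(3,2,14,10)&52.8&34.3&34.9&35.7\\
v=(5,2,14,10)&39.4&40.5&39.8&40.9\\
u=(8,2,14,10)&29.9&46.8&45.1&46.4
\end{array}
\]
Since $35.7<39.4$ and $40.9<45.1$, this is a detecting triple with pivot $1$, and $f$ has a positive eigenvector.
\end{example}

\section{A generic Perron--Frobenius theorem}\label{sec:generic}

We now let $T$ be an arbitrary topical map. For $g\in\R^n$ put $T_g:=T+g$, which has displacement $\Delta+g$. This corresponds to the map $Df$, where $D$ is the diagonal matrix with entries $e^{g_j}$. Define
\[
\lambda(g):=\inf_{x\in\R^n}\max(\Delta(x)+g).
\]
By Lemma \ref{lem:compare}(b), applied to $T_g$, this number is finite and
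\begin{equation}\label{eq:CW}
\min(\Delta(x)+g)\leq\lambda(g)\leq\max(\Delta(x)+g)\qquad\text{for all }x\in\R^n.
\end{equation}
In particular, $\lambda(g)$ is the eigenvalue of every eigenvector of $T_g$. The function $\lambda$ is order-preserving and satisfies $\lambda(g+t\one)=\lambda(g)+t$, so it is Lipschitz.

The following lemma says that a set is small if $\lambda$ takes few values on its intersection with each line parallel to a coordinate axis. We will call such lines \emph{coordinate lines}.

\begin{lemma}\label{lem:lines}
Let $N\subseteq[-\sigma,\sigma]^n$ be a Borel set and let $\epsilon\geq0$. Suppose that for every coordinate line $L$ the set $\lambda(N\cap L)$ is covered by countably many intervals, possibly single points, of total length at most $\epsilon$. Then $\vol N\leq n\epsilon(2\sigma)^{n-1}$.
\end{lemma}

\begin{proof}
By Rademacher's theorem $\lambda$ is differentiable almost everywhere. Differentiating $\lambda(g+t\one)=\lambda(g)+t$ gives $\sum_k\partial_k\lambda=1$ at such points. Therefore
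\[
\vol N=\sum_{k=1}^n\int_N\partial_k\lambda .
\]
On a line $L$ parallel to $e_k$ the function $\lambda$ is nondecreasing and Lipschitz. For an interval $I$, the integral of $\partial_k\lambda$ over $L\cap\lambda^{-1}(I)$ is therefore at most the length of $I$. Hence the integral of $\partial_k\lambda$ over $N\cap L$ is at most $\epsilon$, and Fubini's theorem bounds each term of the sum by $\epsilon(2\sigma)^{n-1}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:generic}
Let $T\colon\R^n\to\R^n$ be any topical map. For almost every $g\in\R^n$ the following statements are equivalent.
\begin{enumerate}
\item $T_g$ has a detecting triple.
\item $T_g$ has an eigenvector.
\item $\inf_x\var{T_g(x)-x}=0$.
\item $\var{T_g^m(0)}/m\to0$ as $m\to\infty$.
\item $T_g$ has a unique eigenvector.
\end{enumerate}
Moreover, (1)--(4) are equivalent for all $g$ in a dense open set of full measure.
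\end{theorem}

\begin{proof}
For every $g$, (1) implies (2) by Theorem \ref{thm:test}, and (2) implies (3). Kohlberg and Neyman \cite{KN} proved that $\lim_m\|S^m(0)\|/m=\inf_x\|S(x)-x\|$ for every nonexpansive map $S$ on a normed space. Applying this in $(\R^n/\R\one,\var{\cdot})$ shows that (3) and (4) are equivalent for every $g$.

Let $N$ be the set of $g$ for which (3) holds and (1) fails. The infimum in (3) depends continuously on $g$, and (1) is an open condition, so $N$ is closed. We claim that $\lambda$ takes at most two values on $N\cap L$ for each coordinate line $L$.

Suppose instead that $L$ is parallel to $e_k$ and that $g^-,g,g^+\in N\cap L$ satisfy
\[
\lambda(g^-)+2\delta<\lambda(g)<\lambda(g^+)-2\delta
\]
for some $\delta>0$. By (3) there are points $w,v,u$ such that each of
\[
\Delta(w)+g^-,\qquad\Delta(v)+g,\qquad\Delta(u)+g^+
\]
has $\var{\cdot}$ at most $\delta$. By \eqref{eq:CW} the entries of these vectors are within $\delta$ of $\lambda(g^-)$, $\lambda(g)$ and $\lambda(g^+)$, respectively. Since $g^-$, $g$ and $g^+$ agree outside the $k$-th coordinate, we have for $j\neq k$ that
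\begin{equation}\label{eq:middle}
\begin{split}
\Delta(w)_j+g_j&\leq\lambda(g^-)+\delta<\lambda(g)-\delta\leq\min(\Delta(v)+g),\\
\Delta(u)_j+g_j&\geq\lambda(g^+)-\delta>\lambda(g)+\delta\geq\max(\Delta(v)+g).
\end{split}
\end{equation}
So $(u,v,w)$ is a detecting triple for $T_g$ with pivot $k$, which contradicts $g\in N$. This proves the claim. Lemma \ref{lem:lines} with $\epsilon=0$ now shows that $N\cap[-\sigma,\sigma]^n$ has measure zero for all $\sigma$. Thus $N$ is a closed null set, which gives the last assertion of the theorem.

It remains to show that the set $N'$ of those $g$ for which $T_g$ has more than one eigenvector is null. For each integer $p\geq1$, the set of $g$ for which $T_g$ has eigenvectors $x,y$ with $\var{x},\var{y}\leq p$ and $\var{x-y}\geq1/p$ is closed. Hence $N'$ is a Borel set.

Let $L$ be parallel to $e_k$, and normalize all eigenvectors so that their $k$-th coordinate is $0$. Suppose that $g,g'\in L$ satisfy $\lambda(g')<\lambda(g)$, and let $x$ and $x'$ be eigenvectors of $T_g$ and $T_{g'}$. For $j\neq k$ we have
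\[
\Delta(x')_j=\lambda(g')-g_j<\lambda(g)-g_j=\Delta(x)_j,
\]
so $x\leq x'$ by Lemma \ref{lem:compare}(c). Now for each $s\in\lambda(N'\cap L)$ choose $g\in N'\cap L$ with $\lambda(g)=s$, eigenvectors $x,y$ of $T_g$, and an index $j=j(s)$ with $x_j<y_j$. Let $I_s$ be the open interval $(x_j,y_j)$. By what we have just shown, $I_s$ and $I_{s'}$ are disjoint whenever $s\neq s'$ and $j(s)=j(s')$. Hence $\lambda(N'\cap L)$ is countable, and Lemma \ref{lem:lines} with $\epsilon=0$ shows that $N'$ is null.
\end{proof}

The same argument controls the size of the triple. Note that the bound below depends neither on $T$ nor on $R$.

\begin{theorem}\label{thm:smoothed}
Let $T$ be any topical map, let $R,\gamma,\sigma>0$, and let $g$ be uniformly distributed in $[-\sigma,\sigma]^n$. With probability at least $1-n\gamma/\sigma$ the following holds: if $T_g$ has an eigenvector $x$ with $\var{x}\leq R$, then $T_g$ has a detecting triple with radius at most $R$ and margin at least $\gamma$.
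\end{theorem}

\begin{proof}
Let $N$ be the set of $g\in[-\sigma,\sigma]^n$ for which there is such an eigenvector but no such triple. By compactness, the existence of the eigenvector and the existence of the triple are both closed conditions on $g$, so $N$ is a Borel set.

Let $L$ be a coordinate line that meets $N$, and let $a$ and $b$ be the infimum and supremum of $\lambda$ on $N\cap L$. Suppose that $a+\gamma<\lambda(g)<b-\gamma$ for some $g\in N\cap L$. Then there are $g^-,g^+\in N\cap L$ with
\[
\lambda(g^-)+\gamma<\lambda(g)<\lambda(g^+)-\gamma.
\]
Take eigenvectors $w,v,u$ of $T_{g^-},T_g,T_{g^+}$ with $\var{\cdot}$ at most $R$. Then \eqref{eq:middle} holds with $\delta=0$, and shows that $(u,v,w)$ is a detecting triple for $T_g$ with margin greater than $\gamma$. This is impossible, since $g\in N$. Hence $\lambda(N\cap L)\subseteq[a,a+\gamma]\cup[b-\gamma,b]$, and Lemma \ref{lem:lines} gives $\vol N\leq2n\gamma(2\sigma)^{n-1}$.
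\end{proof}

\begin{remark}
Let $T$ be the Shapley operator of a zero-sum stochastic game with $n$ states, arbitrary action sets and bounded payoffs. Then $T_g^m(0)$ is the value of the $m$-stage game in which $g_j$ is added to the payoff in state $j$. Theorem \ref{thm:generic} gives the following for almost every $g$. If the values at different initial states differ by $o(m)$, then the ergodic equation $T_g(x)=x+\lambda\one$ has a unique solution, and consequently $T_g^m(0)=m\lambda\one+O(1)$.

Generic uniqueness was proved by Akian, Gaubert and Hochart \cite{AGH18} for ergodic finite games with perfect information, and by Hochart \cite{Hochart} for general ergodic games. Here ergodic means that $T_g$ is assumed to have an eigenvector for every $g$. The idea of varying one coordinate of a random perturbation at a time is familiar from the isolation lemma \cite{MVV} and from the smoothed analysis of deterministic games \cite{LS}.
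\end{remark}

\section{Finding a detecting triple}\label{sec:find}

The triples of the last two sections were built from eigenvectors. To find a triple without knowing an eigenvector, we use algorithms for the following problem: given $\epsilon\in(0,\frac12)$ and an oracle for a map $S\colon[0,1]^n\to[0,1]^n$ that is nonexpansive in the supremum norm, find $x$ with $\|S(x)-x\|_\infty\leq\epsilon$. We call this the \emph{fixed point problem with accuracy $\epsilon$}, and we treat other cubes by rescaling.

Chen, Li and Yannakakis \cite{CLY} showed that the problem can be solved with $O(n^2\log(1/\epsilon))$ evaluations of $S$. A search algorithm of OpenAI \cite{OpenAI} solves it with both the number of evaluations and the running time polynomial in $n$ and $\log(1/\epsilon)$, see Fearnley \cite[Theorem 4.1]{Fearnley}. These results are stated for contractions, and one applies them to $(1-\epsilon/2)S$ with accuracy $\epsilon/2$. Running times below refer to the oracle model of \cite{Fearnley}, with an oracle for $T$.

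\begin{theorem}\label{thm:find}
Let $R\geq2$ and $0<\gamma\leq1$ be given, and suppose that the topical map $T$ has a detecting triple with radius at most $R$ and margin at least $\gamma$. Then a detecting triple with margin at least $\gamma/8$ can be found by solving $2n+1$ fixed point problems with accuracy $2^{-14}\gamma^2/R^2$. Consequently one can be found with $O(n^3\log(R/\gamma))$ evaluations of $T$, and one can be found in time polynomial in $n$ and $\log(R/\gamma)$.
\end{theorem}

\begin{proof}
Let $(u,v,w)$ be the unknown triple, with pivot $k$ and $u_k=w_k=0$, so that $u,w\in[-R,R]^n$. By Theorem \ref{thm:test} there is an eigenvector $x^*$ with $\var{x^*}\leq2R$, and its eigenvalue $\lambda$ satisfies
\begin{equation}\label{eq:gap}
\Delta(w)_j\leq\lambda-\gamma\quad\text{and}\quad\Delta(u)_j\geq\lambda+\gamma\qquad\text{for }j\neq k.
\end{equation}
Subtracting a multiple of $\one$ from $T$ does not affect detecting triples, so we may assume that $T(0)_1=0$. Then
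\[
\|T(0)\|_\infty\leq\var{T(0)}\leq\var{T(0)-T(x^*)}+\var{T(x^*)}\leq4R.
\]
Put $\epsilon:=\gamma/(32R)$ and $\eta:=\gamma/64$.

We first find the middle point. The map $T/(1+\epsilon)$ is a nonexpansive self-map of the cube $\{x\colon\|x\|_\infty\leq4R/\epsilon\}$. One fixed point problem with the stated accuracy gives a point $v'$ that it moves by at most $\eta$, and hence
\[
\|\Delta(v')-\epsilon v'\|_\infty\leq2\eta.
\]
Let $v'-x^*$ attain its maximum at $j$. Then $\Delta(v')_j\leq\lambda$ by Lemma \ref{lem:compare}(a), and $v'_i\leq v'_j+2R$ for all $i$. Therefore
\[
\Delta(v')_i\leq\epsilon v'_j+2R\epsilon+2\eta\leq\lambda+2R\epsilon+4\eta=\lambda+\gamma/8 .
\]
Arguing in the same way at the minimum of $v'-x^*$, we obtain
\begin{equation}\label{eq:approx}
\|\Delta(v')-\lambda\one\|_\infty\leq\gamma/8.
\end{equation}
Put $\mu:=\Delta(v')_1$, so that $|\mu-\lambda|\leq\gamma/8$.

Next let $\pi$ be the nearest point projection of $\R$ onto $[-R-1,R+1]$. Define two nonexpansive self-maps of the cube $\{x\colon x_k=0,\ \|x\|_\infty\leq R+1\}$ by
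\[
S^\pm(x)_j:=\pi\bigl(T(x)_j-\mu\pm\gamma/2\bigr)\qquad\text{for }j\neq k.
\]
Two more fixed point problems give $w'$ and $u'$ with $\|S^+(w')-w'\|_\infty\leq\eta$ and $\|S^-(u')-u'\|_\infty\leq\eta$.

We claim that $w'\leq w$. Otherwise $w'-w$ has a positive maximum at some $j\neq k$. Lemma \ref{lem:compare}(a) and \eqref{eq:gap} give $\Delta(w')_j\leq\lambda-\gamma$, and so
\[
T(w')_j-\mu+\gamma/2\leq w'_j-3\gamma/8.
\]
Since $w'_j>w_j\geq-R$, the right-hand side lies in $[-R-1,R+1]$. Hence $S^+(w')_j\leq w'_j-3\gamma/8$, which contradicts the choice of $w'$.

It follows that $S^+(w')_j\leq w'_j+\eta<R+1$ for all $j\neq k$. As $t\leq\pi(t)$ whenever $\pi(t)<R+1$, we get $T(w')_j-\mu+\gamma/2\leq w'_j+\eta$, and therefore
\[
\Delta(w')_j\leq\mu-\gamma/2+\eta<\lambda-\gamma/4\qquad\text{for }j\neq k.
\]
The same argument with the inequalities reversed gives $u'\geq u$ and $\Delta(u')_j>\lambda+\gamma/4$ for $j\neq k$. By \eqref{eq:approx}, $(u',v',w')$ is a detecting triple with margin at least $\gamma/8$.

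The pivot is not known, so we compute $u'$ and $w'$ for each of the $n$ possible values of $k$ and test the resulting triples. This makes $2n+1$ problems in total.
\end{proof}

When $R$ and $\gamma$ are not known, we normalize $T(0)_1=0$, start with $p=1$, and proceed as follows.
\begin{description}
\item[Step 1] Put $R:=2^p$ and $\gamma:=2^{-p}$. If $\|T(0)\|_\infty\leq4R$, compute the $n$ candidate triples from the proof of Theorem \ref{thm:find}.
\item[Step 2] If one of them is detecting, output it and halt.
\item[Step 3] Otherwise double $p$ and return to Step 1.
\end{description}

\begin{corollary}\label{cor:procedure}
If this procedure halts, then $T$ has an eigenvector. In addition:
\begin{enumerate}
\item[(a)] If $T$ is real analytic, it halts if and only if the set of eigenvectors is nonempty and bounded.
\item[(b)] For every $T$ and almost every $g$, it halts on $T_g$ if and only if $T_g$ has an eigenvector.
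\item[(c)] Let $R\geq2$ and $\sigma,\kappa\in(0,1]$, and let $g$ be uniformly distributed in $[-\sigma,\sigma]^n$. Outside an event of probability at most $\kappa$, if $T_g$ has an eigenvector with $\var{x}\leq R$, then the procedure halts on $T_g$ in time polynomial in $n$ and $\log(R/(\sigma\kappa))$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:find}, the procedure halts if and only if there is a detecting triple. It does so at the latest when $2^p$ exceeds both the radius and the inverse margin of one. Now apply Theorems \ref{thm:test}, \ref{thm:analytic} and \ref{thm:generic}, and for (c) apply Theorem \ref{thm:smoothed} with $\gamma=\sigma\kappa/n$.
\end{proof}

Note that in (c) both the perturbation and the probability of failure may be exponentially small in $n$. In multiplicative terms, the ratios between the entries of the eigenvector may be doubly exponential. In (a) the running time depends on $\log(R/\gamma)$ for the best triple, and we do not claim a bound on this quantity in terms of $n$ alone.

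\section{Lower bounds}\label{sec:lower}

Let us say that a finite set $W\subset\R^n$ \emph{certifies} a topical map $T$ if every topical map that agrees with $T$ on $W$ has a nonempty, bounded set of eigenvectors. This definition does not refer to any particular test. By Theorem \ref{thm:test}, a detecting triple certifies $T$. The next result shows that the number three is optimal, and that neither analyticity in Theorem \ref{thm:analytic} nor the exceptional set in Theorem \ref{thm:generic} can be dropped. Both maps in it have a unique eigenvector, namely $0$.

\begin{proposition}\label{prop:lower}
Let $T(x):=\mu(x)\one$.
\begin{enumerate}
\item[(a)] If $n\geq4$ and $\mu(x)=\frac1n\sum_jx_j$, then no set of two points certifies $T$.
\item[(b)] If $\mu(x)$ is the $m$-th largest entry of $x$, where $m=\lfloor n/2\rfloor$, then no set of fewer than $\binom{n}{m}$ points certifies $T$.
\end{enumerate}
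\end{proposition}

\begin{proof}
Suppose that there are a nonempty proper subset $J$ of $\{1,\ldots,n\}$ and a number $s$ such that
\begin{equation}\label{eq:hide}
\min_{i\in J}x_i\leq\mu(x)+s\leq\max_{i\notin J}x_i\qquad\text{for all }x\in W.
\end{equation}
Then the topical map
\[
T'(x)_j:=\begin{cases}
\max\{\mu(x),\,\min_{i\in J}x_i-s\}&\text{if }j\in J,\\
\min\{\mu(x),\,\max_{i\notin J}x_i-s\}&\text{if }j\notin J
\end{cases}
\]
agrees with $T$ on $W$. Put $e_J:=\sum_{j\in J}e_j$. Whenever $-s\leq\mu(te_J)\leq t-s$ we have $T'(te_J)=te_J-s\one$. This condition holds for all large $t$ in case (a), and for all $t\geq0$ in case (b) if $s=0$. So it suffices to find $J$ and $s$ satisfying \eqref{eq:hide}, with $s=0$ in case (b).

(a) Let $W=\{x,y\}$. We may assume that $\mu(x)=\mu(y)=0$, that $\|x\|_1\leq\|y\|_1$, and that $x_1\leq\cdots\leq x_n$. If $x_2>0$, then
\[
(n-1)x_2\leq\tfrac12\|x\|_1\leq\tfrac12\|y\|_1\leq(n-1)\max y.
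\]
As $\max y\geq0$, we have $x_2\leq\max y$ in any case, and likewise $x_{n-1}\geq\min y$. Hence there is a number $s$ in both $[x_2,x_{n-1}]$ and $[\min y,\max y]$. Choose distinct indices $p,q$ with $y_p=\min y$ and $y_q=\max y$, choose $i\in\{1,2\}\setminus\{q\}$, and put $J:=\{i,p\}$. The complement of $J$ contains $q$ and, as $n\geq4$, at least one of $n-1$ and $n$. Thus \eqref{eq:hide} holds.

(b) For each $x$ there is at most one set $J$ of size $m$ with $\min_{i\in J}x_i>\max_{i\notin J}x_i$. So some $J$ of size $m$ has this property for no $x\in W$. The inequality $\min_{i\in J}x_i\leq\mu(x)$ always holds. If $\max_{i\notin J}x_i<\mu(x)$, then the $m$ largest entries of $x$ are indexed by $J$ and exceed all the others, so $x\notin W$. Thus \eqref{eq:hide} holds with $s=0$.
\end{proof}

By \cite[Theorem 3.4]{LLN} and \cite{LW}, every topical map with a nonempty, bounded set of eigenvectors is certified by $\binom{n}{\lfloor n/2\rfloor}$ points. So part (b) is sharp, and the lower bound that Lemmens and White proved for the test \eqref{eq:LLN} holds, in the worst case, for every test.

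Finally, we show that there is no three point test for general nonexpansive maps. Let $B$ be the unit ball of a finite dimensional normed space $V$. A vector $v$ \emph{illuminates} $z\in\partial B$ if $\|z+tv\|<1$ for some $t>0$, and $c(B)$ denotes the least number of vectors needed to illuminate every point of $\partial B$. By \cite[Theorem 3.4]{LLN}, a nonexpansive map $f\colon V\to V$ has a nonempty, bounded fixed point set if and only if finitely many displacements $f(w_i)-w_i$ illuminate $\partial B$. In \cite[Section 4]{LLN} it is asked whether every family of fewer than $c(B)$ vectors occurs among the displacements of a nonexpansive map whose fixed point set is empty or unbounded. This is proved there for the supremum norm, and for at most $\dim V$ vectors. It is true in general.

\begin{proposition}\label{prop:question}
If $v_1,\ldots,v_m\in V$ do not illuminate $\partial B$, then there is a nonexpansive map $f\colon V\to V$ with $\Fix(f)$ unbounded and $f(-v_i)=0$ for all $i$. In particular, $f(w_i)-w_i=v_i$ for $w_i:=-v_i$.
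\end{proposition}

\begin{proof}
Let $z\in\partial B$ be illuminated by none of the $v_i$, and let $\Phi$ be the compact set of functionals $\phi\in V^*$ with $\|\phi\|_*=\phi(z)=1$. The right derivative of $t\mapsto\|z+tv_i\|$ at $0$ equals $\max_{\phi\in\Phi}\phi(v_i)$, and it is nonnegative by the choice of $z$. Define
\[
f(x):=\max\Bigl\{0,\ \min_{\phi\in\Phi}\phi(x)\Bigr\}\,z .
\]
The scalar factor is Lipschitz with constant $1$, so $f$ is nonexpansive. The factor vanishes at each $-v_i$, and $f(tz)=tz$ for all $t\geq0$.
\end{proof}

Thus even the zero map on $V$ cannot be distinguished from a nonexpansive map with an unbounded fixed point set by fewer than $c(B)$ evaluations. For the supremum norm on $\R^n$ this number is $2^n$.

\end{document}
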